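\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\TTS}{\mathrm{TTS}}
\newcommand{\TWT}{\mathrm{TWT}}

\title{Optimal Ramp Metering with Capacity Drop: Exact and Non-Predictive Control of One Bottleneck, and Intractability of Several}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ramp metering in the Cell Transmission Model with a capacity drop. Preventing this drop is a main purpose of ramp metering, but it destroys the monotonicity on which exact convex reformulations rely. Whether the optimal control can still be computed efficiently has remained open. We show that the answer depends on the number of bottlenecks. For one bottleneck and $N$ sufficiently fast meters, an explicit rule maximizes the cumulative bottleneck flow at all times and for all demands, also when congestion is unavoidable. Without offramps, it minimizes the Total Time Spent. A non-predictive controller that balances the onramp queues does as well if it has $H_N=1+\frac12+\dots+\frac1N$ times the storage, plus a term for travel times. The factor $H_N$ is exact, and no finite prediction horizon lowers it. With two bottlenecks, no storage factor compensates for a finite prediction horizon, and the problem with known demands is NP-hard. With arbitrarily many, it is strongly NP-hard to approximate the optimum over a horizon $T$ within $T^{1-\eta}$, for every $\eta>0$ and every size and shape of the drop. Leaving the meters green achieves the factor $T$.
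\end{abstract}

\section{Introduction}

A ramp meter holds cars on an onramp in order to protect the flow on the freeway. The usual objective is the Total Time Spent (TTS), and the usual model is the Cell Transmission Model (CTM) \cite{daganzo}. If the demand and supply functions of the CTM are monotonic and concave, minimization of TTS has an exact convex reformulation under suitable conditions on the actuators \cite{gomes,como,relaxation}. Real bottlenecks are not monotonic: their outflow falls once a queue has formed \cite{hall}. First-order models of this \emph{capacity drop} are reviewed in \cite{kontorinaki}. Model-based controllers for them restrict the pattern of congestion \cite{muralidharan}, modify the monotonic solution heuristically \cite{relaxation}, or solve mixed-integer programs \cite{cao}. The last reference also shows that ignoring the drop can be costly.

Deployed systems use feedback instead. Alinea \cite{alinea} regulates the density near one onramp. HERO \cite{hero} lets upstream onramps share the queue when one onramp runs out of space. Schmitt, Ramesh and Lygeros \cite{source} explained the success of local feedback in the monotonic CTM, by giving conditions under which a distributed, non-predictive controller is optimal. They regard the non-monotonic CTM as the real target, and leave open whether its optimum can be computed, or even bounded tightly, by an efficient method. They also argue that coordination should pay off exactly when limited storage meets a capacity drop.

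This work answers these questions. Its contributions are the following.
\begin{itemize}
\item For one bottleneck, releasing first the cars that would overflow first maximizes the cumulative bottleneck flow at all times (Theorem~\ref{thm:exact}).
\item A non-predictive controller of the HERO type is at least as good as every clairvoyant control, at all times, if it has logarithmically more storage (Theorem~\ref{thm:online}). For $N$ equal onramps the factor is exactly the harmonic number $H_N$ (Theorem~\ref{thm:lower}).
\item With two bottlenecks, no controller with a finite prediction horizon has a bounded performance ratio (Example~\ref{ex:two}), and the optimum is NP-hard to approximate (Theorem~\ref{thm:three}).
\item For every demand function with a capacity drop, a freeway of identical cells can evaluate Boolean formulas. As a result, no efficient method has a worst-case guarantee substantially better than that of not metering, unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:hard}).
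\end{itemize}

Several tools come from other fields. The earliest-deadline rule is classical \cite{horn}. So is the harmonic bound for serving the longest of several queues, together with its adversary \cite{dietz,barnoy,fleischer}. In those results the service rate does not depend on the control. Here an overflow slows down the server, the benchmark may overflow as well, and decisions are separated by travel times. Our last reduction uses the planar crossover made of exclusive-or gates \cite{mccoll} and a version of the purification gate of \cite{pure}. The closest hardness result for metering that we know is that of Erera, Daganzo and Lovell \cite{erera}. Its source is the first-in, first-out order of cars with different destinations, which plays no role under constant split ratios.

The results have limits. The positive ones require meters fast enough to fill the bottleneck. With offramps they remain exact for the bottleneck flow, but hold for the waiting time only up to a factor given by the split ratios. The negative ones concern the worst case, and their instances are not meant to resemble real freeways.

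Section~\ref{sec:problem} states the model. Section~\ref{sec:exact} derives the optimal controller for one bottleneck, and Section~\ref{sec:online} removes the prediction. Section~\ref{sec:hard} treats several bottlenecks, and Section~\ref{sec:conclusions} concludes. We write $x^+=\max\{x,0\}$, use $k$ for cells and $t$ for time, and mark the variables of a competing control by a star.

\section{Problem formulation}\label{sec:problem}

We use the asymmetric CTM of \cite{gomes,source}, with the standard discretization in which free-flowing cars advance by one cell per step. Cell length and sampling time are normalized to one. Cell $k\in\{1,\dots,n\}$ holds $\rho_k(t)$ cars and its onramp holds $q_k(t)$. A fraction $\bar\beta_k\in(0,1]$ of its total outflow $f_k(t)$ continues on the mainline. With external demands $w_k(t)$ and metering rates $r_k(t)$,
\begin{align*}
\rho_k(t+1)&=\rho_k(t)+\bar\beta_{k-1}f_{k-1}(t)+r_k(t)-f_k(t),\\
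q_k(t+1)&=q_k(t)+w_k(t)-r_k(t),\\
f_k(t)&=\min\{d_k(\rho_k(t)),\,s_{k+1}(\rho_{k+1}(t))/\bar\beta_k\}\quad(k<n),
\end{align*}
where $\bar\beta_0f_0=w_0$ and $f_n=d_n(\rho_n)$. The demand function $d_k$ includes the cars bound for the offramp and satisfies $0\le d_k(\rho)\le\rho$. The supply function $s_k$ is nonnegative and vanishes from the jam density $\bar\rho_k$ on. The system is empty at time $0$, and the demands are zero outside $\{0,\dots,T-1\}$. The problem is
\begin{equation}\label{eq:problem}
\text{minimize}\quad \TTS=\sum_{t=0}^T\sum_{k=1}^n\big(\rho_k(t)+q_k(t)\big)
\quad\text{subject to}\quad 0\le r_k(t)\le\bar r_k,\quad 0\le q_k(t)\le\bar q_k .
\end{equation}
Its optimal value is $\TTS^*$. We assume $w_k(t)\le\bar r_k$, so that not metering is feasible. An onramp with storage $\bar q_k=0$ is \emph{unmetered}. The Total Waiting Time $\TWT$ is TTS minus the value it would have if all cars entered at once and traveled in free flow. A controller has \emph{preview} $P$ if it knows the model and, at time $t$, the demands up to time $t+P$. It is \emph{non-predictive} if $P=0$.

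\begin{definition}\label{def:drop}
A demand function $d$ has a \emph{capacity drop} with parameters $0<D<C<G$ if $d(\rho)=\rho$ for $\rho\le C$, $d$ is nonincreasing on $[C,\infty)$, and $d(\rho)=D$ for $\rho\ge G$.
\end{definition}

Thus $C$ is the capacity and $D$ is the discharge flow of a queue. The drop may be gradual or abrupt. In the \emph{two-capacity} case, $d(\rho)=D$ for all $\rho>C$, and any $G>C$ can be used.

Let $\pi_k=\bar\beta_k\cdots\bar\beta_{n-1}$, with $\pi_n=1$, be the fraction of the cars in cell $k$ that reach cell $n$. Sections~\ref{sec:exact} and~\ref{sec:online} assume that cell $n$ is the only bottleneck.

\begin{assumption}\label{ass:one}
The function $d:=d_n$ has a capacity drop with parameters $D,C,G$, and for all $\rho\ge0$,
\begin{align}
\pi_kd_k(\rho)&\ge\min\{\pi_k\rho,G\} && (k<n),\label{eq:assa}\\
\pi_k\big(\rho-d_k(\rho)+s_k(\rho)\big)&\ge G && (k\ge2).\label{eq:assb}
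\end{align}
The upper bounds $\bar r_k$ are absent.
\end{assumption}

Condition \eqref{eq:assa} says that every upstream cell can feed the bottleneck with more than its capacity. These cells may have capacity drops of their own. Condition \eqref{eq:assb} holds for the usual piecewise affine supply with maximum $F_k$ and critical density $F_k$, provided that $d_k\le F_k$, $\pi_kF_k\ge G$, and congestion waves are no faster than free flow. Queues may spill back arbitrarily far. Remark~\ref{rem:rates} restores finite rate bounds.

It is convenient to measure time along a free-flowing car. \emph{Slot} $\tau$ is the platoon that passes onramp $k$ at time $\tau+k$ and occupies cell $k$ at time $\tau+k+1$. Under Assumption~\ref{ass:one} we count only cars bound for the bottleneck, and set
\[
a_0(\tau)=\pi_1w_0(\tau+1),\quad a_k(\tau)=\pi_kw_k(\tau+k),\quad u_k(\tau)=\pi_kr_k(\tau+k),\quad b_k=\pi_k\bar q_k .
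\]
Onramp $k$ then receives $a_k(\tau)$ cars, releases $u_k(\tau)$ and stores at most $b_k$. The mainline reduces to a single queue.

\begin{lemma}\label{lem:queue}
Under Assumption~\ref{ass:one}, define the \emph{load} $y$ and the \emph{mainline queue} $m$, initially zero, by
\begin{equation}\label{eq:queue}
y(\tau)=m(\tau-1)+a_0(\tau)+\sum_{k\ge1}u_k(\tau),\qquad m(\tau)=y(\tau)-d(y(\tau)).
\end{equation}
Then $f_n(\tau+n+1)=d(y(\tau))$ for every control and every slot.
\end{lemma}

The proof is in Appendix~\ref{app:queue}. Let $\Phi(t)=\sum_{t'<t}f_n(t')$ be the cumulative bottleneck flow. We say that a control \emph{dominates} another if $\Phi(t)\ge\Phi^*(t)$ for all $t$. Dominance translates into travel times as follows.

\begin{lemma}\label{lem:tts}
Suppose that a control dominates another. If there are no offramps, then its TTS is no larger. In general, if all cars have left by time $T$ under the first control, then its TWT is at most $1/\pi_1$ times that of the second.
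\end{lemma}
\begin{proof}
Without offramps, the number of cars in the system is the number of arrivals minus $\Phi(t)$. This proves the first claim.

In general, let $\ell_k(t)$ be $\pi_k$ times the amount by which the cumulative outflow of cell $k$ lags behind its free-flow value, and let $\ell_0=0$. The cumulative outflow of cell $k$ at time $t+1$ is at most the sum of its cumulative mainline inflow and its cumulative onramp demand at time $t$, with equality in free flow. Hence $\ell_k(t+1)\ge\ell_{k-1}(t)\ge0$. Counting the cars that are missing at each exit gives
\[
\TWT=\sum_{t=0}^T\Big(\ell_n(t)+\sum_{k<n}\big(\pi_k^{-1}-\pi_{k+1}^{-1}\big)\ell_k(t)\Big).
\]
The weights are nonnegative and add up to $1/\pi_1$. For the first control, all lags vanish from time $T$ on, so $\sum_t\ell_k(t)\le\sum_t\ell_n(t)$. Its TWT is therefore at most $\pi_1^{-1}\sum_t\ell_n(t)$. Dominance gives $\ell_n\le\ell_n^*$, and $\sum_t\ell_n^*(t)$ is at most the TWT of the second control.
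\end{proof}

\section{An optimal controller}\label{sec:exact}

We first assume that all demands are known. Cars leave an onramp in their order of arrival. The \emph{deadline} of a car on onramp $k$ is the first slot by which $b_k$ further cars have arrived behind it, or $\infty$ if this never happens. Deadlines do not depend on the control, and the storage constraints say precisely that no car is released after its deadline.

The \emph{earliest-overflow controller} acts in slot $\tau$ as follows. It releases all cars with deadline $\tau$. If the resulting load is below $C$, it releases further waiting cars in order of increasing deadline, until the load is $C$ or all onramps are empty. The rule is computed in one forward pass and does not depend on the size or shape of the drop.

\begin{theorem}\label{thm:exact}
Under Assumption~\ref{ass:one}, and for all demands, the earliest-overflow controller dominates every feasible control. In particular, it solves \eqref{eq:problem} if there are no offramps.
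\end{theorem}
\begin{proof}
For $j\in\{\tau,\tau+1,\dots,\infty\}$, let $V_j(\tau)$ be $m(\tau-1)+a_0(\tau)$ plus the number of cars with deadline at most $j$ that are available for release in slot $\tau$. Let $\gamma_j(\tau)$ be the part of $V_j(\tau)$ that is new in slot $\tau$. It does not depend on the control.

Consider any feasible control. Cars with deadline $\tau$ must be released, and a car that has not left the bottleneck is still on its onramp or in the mainline queue. Hence, for $j>\tau$,
\begin{equation}\label{eq:any}
y^*(\tau)\ge V^*_\tau(\tau),\qquad V_j^*(\tau+1)\ge\big(V_j^*(\tau)-d(y^*(\tau))\big)^++\gamma_j(\tau+1).
\end{equation}
For the earliest-overflow controller, put $c(\tau)=d(\max\{V_\tau(\tau),C\})$. If $V_\tau(\tau)>C$, the load is $V_\tau(\tau)$, and the $c(\tau)$ cars that leave are all counted in every $V_j(\tau)$. Otherwise, the capacity $C$ is used in the order of the deadlines and no mainline queue remains. In both cases,
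\begin{equation}\label{eq:eof}
V_j(\tau+1)=\big(V_j(\tau)-c(\tau)\big)^++\gamma_j(\tau+1).
\end{equation}

We prove $V_j(\tau)\le V_j^*(\tau)$ for all $j\ge\tau$ by induction on $\tau$. Equality holds in the first slot. If $V_\tau(\tau)\le C$, then $c(\tau)=C\ge d(y^*(\tau))$. Otherwise, $y^*(\tau)\ge V^*_\tau(\tau)\ge V_\tau(\tau)>C$, and again $c(\tau)\ge d(y^*(\tau))$, because $d$ is nonincreasing beyond $C$. Comparing \eqref{eq:any} and \eqref{eq:eof} completes the induction.

The quantity $V_\infty(\tau+1)$ equals all arrivals up to slot $\tau+1$ minus the bottleneck flow up to slot $\tau$. The case $j=\infty$ is thus the claimed dominance, and Lemma~\ref{lem:tts} gives the last statement.
\end{proof}

\section{A non-predictive controller}\label{sec:online}

Deadlines depend on future demand. We now replace them by relative queue lengths, as HERO does, and determine how much storage this costs. Let there be $N$ onramps, with $a_k(\tau)\le\bar a_k$. The benchmark is any control with storage $b_k$.

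A coordinator plans slot $\tau$ at time $\tau+1$, when the slot enters the freeway. With preview $P$, its information about onramp $k$ is late by $\theta_k=(k-1-P)^+$ slots. Choose positive numbers $b_k'\ge b_k+\theta_k\bar a_k$ and let
\begin{equation}\label{eq:alpha}
\alpha=\max_\sigma\sum_{i=1}^N\frac{b'_{\sigma(i)}}{b'_{\sigma(1)}+\dots+b'_{\sigma(i)}}\;\le\;1+\ln\frac{\sum_kb_k'}{\min_kb_k'},
\end{equation}
where $\sigma$ ranges over the orderings of the onramps. If the $b_k'$ are equal, then $\alpha=H_N$.

The \emph{balancing controller} counts the waiting cars as \emph{local}, \emph{pending} or \emph{registered}. This is only bookkeeping, since the cars on an onramp are interchangeable. Slot $\tau$ is handled in three steps.
\begin{itemize}
\item[(i)] The arrivals at onramp $k$ join its local stock. The excess $o_k(\tau)$ of this stock over $C\theta_k$ becomes pending, and is registered in slot $\tau+\theta_k$. Note that $0\le o_k(\tau)\le a_k(\tau)$.
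\item[(ii)] Let $g_k(\tau)$ be the number of registered cars, including $o_k(\tau-\theta_k)$, and let
\[
Y_L(\tau)=m(\tau-1)+a_0(\tau)+\sum_k\big(g_k(\tau)-Lb_k'\big)^+ .
\]
The \emph{level} $\lambda(\tau)$ is the smallest $L\in[0,\alpha]$ with $Y_L(\tau)\le C$, or $\alpha$ if there is none. Onramp $k$ releases $(g_k(\tau)-\lambda(\tau)b_k')^+$ registered cars.
\item[(iii)] If the planned load $Y_{\lambda(\tau)}(\tau)$ is below $C$, each onramp in turn, as the slot passes, adds as many local cars as it can without raising the load above $C$.
\end{itemize}
The controller uses only the allowed information. Step (iii) does not affect $m$, so the coordinator obtains $m(\tau-1)$ from its own plans. The number $o_k(\tau-\theta_k)$ is determined by earlier plans and by the demands at onramps $1,\dots,k$ up to slot $\tau-\theta_k$. These demands occur no later than time $\tau+1+P$.

By continuity of $Y_L$ in $L$, a level $\lambda(\tau)>0$ implies $y(\tau)=Y_{\lambda(\tau)}(\tau)\ge C$. Write $c(\tau)=d(\max\{y(\tau),C\})$, which is the outflow whenever $y(\tau)\ge C$. The next lemma shows that the controller never suffers a deeper capacity drop than the benchmark does.

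\begin{lemma}\label{lem:key}
For every control with storage $b_k$ and every slot, $c(\tau)\ge d(y^*(\tau))$.
\end{lemma}
\begin{proof}
Assume the claim for all earlier slots. It is trivial if $y(\tau)\le C$. Otherwise $y(\tau)=Y_\alpha(\tau)>C$, and it suffices to show $Y_\alpha(\tau)\le y^*(\tau)$.

Fix $L\in[0,\alpha)$ and let $A_L=\{k:g_k(\tau)>Lb_k'\}$. Let $\tau_0\le\tau$ be the smallest slot such that $\lambda(\tau')>L$ for all $\tau_0\le\tau'<\tau$. Then $\lambda(\tau_0-1)\le L<\alpha$. So after slot $\tau_0-1$ there is no mainline queue, and onramp $k$ has at most $Lb'_k$ registered cars.

In the slots $\tau_0\le\tau'<\tau$, the outflow is $c(\tau')$ and no local cars are released. An onramp that releases cars in one of these slots retains more than $Lb_k'$ registered cars until slot $\tau$, and therefore belongs to $A_L$. Conservation of cars gives
\[
Y_L(\tau)\le\sum_{\tau'=\tau_0}^{\tau}\Big(a_0(\tau')+\sum_{k\in A_L}o_k(\tau'-\theta_k)\Big)-\sum_{\tau'=\tau_0}^{\tau-1}c(\tau').
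\]
Since $o_k\le a_k\le\bar a_k$, replacing $o_k(\tau'-\theta_k)$ by $a_k(\tau')$ lowers the right-hand side by at most $\sum_{k\in A_L}\theta_k\bar a_k$.

Now follow the same arrivals under the benchmark. Each of these cars has left before slot $\tau$, is part of the load $y^*(\tau)$, or stays on its onramp after slot $\tau$. Thus
\[
\sum_{\tau'=\tau_0}^{\tau}\Big(a_0(\tau')+\sum_{k\in A_L}a_k(\tau')\Big)\le\sum_{\tau'=\tau_0}^{\tau-1}d(y^*(\tau'))+y^*(\tau)+\sum_{k\in A_L}b_k .
\]
With the induction hypothesis, we obtain
\begin{equation}\label{eq:level}
h(L):=Y_L(\tau)-y^*(\tau)\le\sum_{k\in A_L}b_k'\qquad(0\le L<\alpha).
\end{equation}

The function $h$ is continuous and piecewise affine, and its right derivative is $-\sum_{k\in A_L}b'_k$. Order the onramps by decreasing $g_k(\tau)/b'_k$, and let $0=B_0<B_1<\dots<B_N$ be the partial sums of the $b_k'$ in this order. Every $A_L$ is an initial segment. By \eqref{eq:level}, $h(0)\le B_N$, and the slope of $h$ is at most $-B_i$ wherever $h>B_{i-1}$. So $h$ spends a length of at most $(B_i-B_{i-1})/B_i$ in the band $(B_{i-1},B_i]$. By \eqref{eq:alpha}, these lengths add up to at most $\alpha$. Hence $h(\alpha)\le0$, as required.
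\end{proof}

\begin{theorem}\label{thm:online}
Under Assumption~\ref{ass:one}, for every preview $P\ge0$ and all demands with $a_k\le\bar a_k$, the balancing controller dominates every control with storage $b_k$. It stores at most
\[
\alpha b'_k+\theta_k(C+\bar a_k)
\]
cars bound for the bottleneck on onramp $k$. In particular, its TTS is at most $\TTS^*$ if there are no offramps.
\end{theorem}
\begin{proof}
After each slot, onramp $k$ has at most $\alpha b_k'$ registered, $\theta_k\bar a_k$ pending and $C\theta_k$ local cars. This is the storage bound.

Suppose that $y(\tau)<C$. Then $\lambda(\tau)=0$, so no registered cars remain, and step (iii) has emptied all local stocks. No cars are pending either. Indeed, if $o_k(\tau')>0$ for some $\tau-\theta_k<\tau'\le\tau$, then the local stock was $C\theta_k$ before step (iii) of slot $\tau'$. It falls by at most $C$ per slot, so it would still have sufficed to fill slot $\tau$. Thus every car that has arrived up to slot $\tau$ has left, and no control has a larger cumulative flow.

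If instead $y(\tau)\ge C$, the outflow is $c(\tau)\ge d(y^*(\tau))$ by Lemma~\ref{lem:key}. Dominance follows by induction on $\tau$, and Lemma~\ref{lem:tts} gives the last statement.
\end{proof}

\begin{remark}\label{rem:rates}
In a slot with load above $C$, both controllers release at most $\bar a_k$ cars from onramp $k$. In any other slot, they release at most $C-a_0(\tau)$ cars in total. Theorems~\ref{thm:exact} and~\ref{thm:online} therefore remain true with rate bounds if $\pi_k\bar r_k\ge\max\{\bar a_k,C-a_0(\tau)\}$, that is, if each meter can fill the gap left by the mainline traffic. They also remain true whenever a simulation confirms that the bounds are not exceeded.
\end{remark}

With slightly less storage, every controller fails by an unbounded factor.

\begin{theorem}\label{thm:lower}
Let Assumption~\ref{ass:one} hold with $N$ onramps and $b_k=b$, and fix bounds $\bar a_k>0$. Consider a deterministic controller with any finite preview $P$ and storage at most $H_Nb-G$ per onramp. Then there are demands for which its TTS is $\Omega(T^2)$ as $T\to\infty$, whereas $\TTS^*=O(T)$ with storage $b$.
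\end{theorem}
\begin{proof}
Unless stated otherwise, $a_0=C$ and no cars arrive at the onramps. Initially all onramps are \emph{active}. For $j=N,N-1,\dots,1$, perform the following round with $j$ active onramps. First send $b$ cars to each of them, and stop if $j=1$. Next lower $a_0$ for some slots, so that $\sum_\tau(C-a_0(\tau))=(j-1)b$. Then deactivate an active onramp on which the controller has the shortest queue, and wait $P+n$ slots. Because of the wait, the decisions that determine this choice are made before its effect on the demands becomes visible.

A clairvoyant control uses the spare capacity of each round to empty the $j-1$ onramps that stay active. Its queues never exceed $b$ and its load never exceeds $C$. Hence $\TTS^*=O(T)$.

For the given controller, let $X$ be the sum of $m$ and the queues on the active onramps. Let $X_j$ be its value after the arrivals of round $j$. Since the outflow is at most $C$, we have $X_N\ge Nb$, and $X$ falls by at most $(j-1)b$ while $a_0$ is lowered. Deactivation removes at most the fraction $1/j$ of $X$. Therefore
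\[
\frac{X_{j-1}}{j-1}\ge\frac{X_j-(j-1)b}{j}+b=\frac{X_j}{j}+\frac bj ,
\]
and so $X_1\ge H_Nb$. The last active onramp holds at most $H_Nb-G$ cars, which leaves $m\ge G$. As $a_0=C$ from then on, $m$ grows by at least $C-D$ in every slot. The duration of the rounds does not depend on $T$, so the TTS is $\Omega(T^2)$.
\end{proof}

\begin{corollary}
For $N$ onramps with equal storage $b$, the smallest storage with which a non-predictive controller dominates the clairvoyant optimum for all demands with $a_k\le\bar a$ lies between
\[
H_Nb-G\qquad\text{and}\qquad H_Nb+(n-1)\big(C+(H_N+1)\bar a\big).
\]
With any finite preview $P\ge n-1$, it lies between $H_Nb-G$ and $H_Nb$.
\end{corollary}

A preview of one free-flow travel time thus achieves, up to $G$ cars per onramp, the worst-case guarantee of every longer finite preview.

\section{Several bottlenecks}\label{sec:hard}

With several bottlenecks, it can be useful to congest one of them on purpose, because its reduced outflow protects the next. This introduces discrete decisions.

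In this section all cells have the same demand function $d$, with $C=1$ and rational $D$. We put $\delta=1-D$ and count all cars, without the factors $\pi_k$. The supply is $s(\rho)=\min\{1,(\bar\rho-\rho)^+/(\bar\rho-1)\}$ with $\bar\rho=4T+1$. In every instance below, a cell receives at most $2T$ cars in total, and the mainline demand between two cells is at most $1/2$. The supply is therefore never active. The load $y_k(\tau)=\rho_k(\tau+k+1)$ of cell $k$ obeys
\begin{equation}\label{eq:chain}
\begin{gathered}
y_k(\tau)=m_k(\tau-1)+v_k(\tau)+r_k(\tau+k),\\
m_k(\tau)=y_k(\tau)-d(y_k(\tau)),\qquad v_{k+1}(\tau)=\bar\beta_k\,d(y_k(\tau)),
\end{gathered}
\end{equation}
where $v_1(\tau)=w_0(\tau+1)$. We specify all demands by slot, starting with slot $0$. A cell is \emph{congested} if its load exceeds $1$.

\subsection{Two bottlenecks}

Theorem~\ref{thm:online} has no analogue for two bottlenecks, whatever the storage.

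\begin{example}[Finite preview]\label{ex:two}
Take two cells with the two-capacity function and $\bar\beta_1=\delta/2$. Let $\sigma=1-\delta/2$ and $\kappa=\min\{D,\delta\}/2$, and fix $K>P$. The mainline demand is $1$ in slot $0$, $\sigma$ in slots $1,\dots,K$, and zero afterwards. Onramp 1 is metered and receives only $\kappa$ cars, all in slot $0$, which it is able to store.

If the meter releases anything in slot $0$, cell 1 stays congested through slot $K$. Its outflow is then $D$ in slot $K$ and more than $\kappa$ in slot $K+1$. Otherwise it is never congested, and its outflow is more than $D$ in slot $K$ and at most $\kappa$ in slot $K+1$.

Onramp 2 is unmetered. In one scenario its demand begins with $1-\bar\beta_1D$ in slot $K$. In the other it begins with $1-\bar\beta_1\kappa$ in slot $K+1$. In both it equals $\sigma$ afterwards. In each scenario, exactly one of the two decisions keeps cell 2 uncongested and gives $\TTS=O(T)$. After the other decision, the queue in cell 2 grows by at least $\delta/2$ per slot, so $\TTS=\Omega(T^2)$. The correct decisions differ, and a controller with preview $P$ cannot tell the scenarios apart in slot $0$.
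\end{example}

Knowing all demands does not make the problem easy.

\begin{theorem}\label{thm:three}
Fix a two-capacity demand function and $\eta>0$. It is NP-hard to approximate $\TTS^*$ within the factor $T^{1-\eta}$, even on a freeway with three cells, two meters, and only two cells that can become congested.
\end{theorem}

The proof, in Appendix~\ref{app:three}, is a reduction from \textsc{Partition}. It relies on precise demands, an abrupt drop and an active rate bound. The next result needs none of these.

\subsection{Arbitrarily many bottlenecks}

Every car that arrives within the horizon contributes between $1$ and $T$ to TTS. So every feasible control, including no metering, is within the factor $T$ of the optimum. We show that this cannot be improved substantially.

Fix any $d$ as in Definition~\ref{def:drop}. Choose $p=\lceil4/D\rceil+2$, $\varepsilon=\delta/(4p+4)$ and an even integer $W\ge2G/\varepsilon^3$. Note that $\varepsilon\le D/16$. Let $w_0=0$ and $\bar\beta_k=\varepsilon$ for all $k$. Then $0\le v_k\le\varepsilon$ under every control.

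Group the slots into \emph{windows} of length $W$. Some windows at the entrance of a cell are assigned a threshold $\theta\in[0,\varepsilon]$. Such a window \emph{carries} $0$ if $v\le\theta$ throughout, and it \emph{carries} $1$ if $v\ge\theta+\varepsilon^3$ throughout. Otherwise its value is \emph{undefined}.

A \emph{gate} is a cell with an unmetered onramp. Its demand is constant on each window and is of one of four types:
\[
\text{read: }1-\theta,\qquad\text{pass: }D-2\varepsilon,\qquad\text{invert: }D+\varepsilon,\qquad\text{idle: }0 .
\]
The \emph{output} of a window is its value at the entrance of the next cell. It is taken with threshold $\varepsilon(D-\varepsilon)$ for a pass window and $\varepsilon D$ for an invert window. We use the following \emph{blocks} of consecutive windows.
\begin{center}
\begin{tabular}{ll}
\textsc{keep} & read, pass\\
\textsc{not} & read, invert\\
\textsc{copy} & read, $p+1$ times pass\\
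\textsc{or} & read, $p-1$ times pass, read, pass\\
\textsc{guard} & read, then invert until the end of the horizon
\end{tabular}
\end{center}

\begin{lemma}\label{lem:gate}
Suppose that a block starts with $m=0$.
\begin{itemize}
\item[(i)] As long as all read windows so far carry $0$, no queue forms, pass windows output $0$ and invert windows output $1$.
\item[(ii)] After a read window that carries $1$, pass windows output $1$ and invert windows output $0$. In a \textsc{guard}, $m$ then grows by at least $\varepsilon$ per slot.
\item[(iii)] In a \textsc{copy}, whatever the inflow, the first pass window outputs $1$ or the last one outputs $0$.
\item[(iv)] In every block other than \textsc{guard}, whatever the inflow, $m\le2W$. After $p-2$ further idle windows, $m=0$.
\end{itemize}
In (i) and (ii), every output $1$ exceeds its threshold by at least $\varepsilon^2$.
\end{lemma}
\begin{proof}
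We use \eqref{eq:chain} together with $\min\{y,D\}\le d(y)\le1$.

(i) The load never exceeds $1$, so it equals the outflow. It is at most $D-\varepsilon$ in a pass window and at least $D+\varepsilon$ in an invert window.

(ii) In the read window, $m$ grows by at least $\varepsilon^3$ per slot and reaches $G$ within $W/2$ slots. After that it grows by at least $\delta$ per slot, so it ends at $G+\delta W/2$ or more. While $m\ge G$, the outflow is $D$. Then $m$ falls by at most $2\varepsilon$ per slot in a pass window, does not fall in a read window, and grows by at least $\varepsilon$ per slot in an invert window. Since $2\varepsilon(p+1)W=\delta W/2$, we have $m\ge G$ for the rest of the block. The outflow $D$ gives the stated outputs.

(iii) In a pass window, $m(\tau)\le(m(\tau-1)-\varepsilon)^+$. If $m\ge G$ at the end of the first pass window, then $m\ge G$ throughout that window, and it outputs $1$. Otherwise, $m=0$ after another $G/\varepsilon\le W$ slots, and the last pass window outputs $0$.

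(iv) The queue grows by at most $1$ per slot in a read or invert window, and a block has at most two of these. It does not grow in a pass window. In an idle window it falls by at least $D/2$ per slot until it vanishes, and $(p-2)WD/2\ge2W$.
\end{proof}

A sequence of gates can now operate on a list of values.

\begin{lemma}\label{lem:list}
Each of the following operations on a list can be implemented by a number of cells linear in the length of the list, preserving all other defined entries.
\begin{itemize}
\item[(a)] Negate an entry, delete an entry, or replace two adjacent entries by their disjunction. The result is correct if the arguments are defined.
\item[(b)] Duplicate an entry. If it is defined, both copies equal it. In any case, the left copy is $1$ or the right copy is $0$.
\item[(c)] Apply a \textsc{guard} to the last entry and remove it.
\item[(d)] Append an entry that a meter can set to either $0$ or $1$.
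\end{itemize}
Each operation advances the end of the list by at most $p$ windows, plus one window per gate.
\end{lemma}
\begin{proof}
Number the gates $j=1,2,\dots$ in the direction of traffic. The list occupies consecutive \emph{sites}, and site $i$ at gate $j$ is window $pi+j$. A block that starts at site $i$ has its second window at site $i$ of gate $j+1$. A \textsc{copy} or \textsc{or} has its last window at site $i+1$ of gate $j+1$. Each gate applies one block of our choice and applies \textsc{keep} to all sites of the list that this block does not cover. All other windows are idle. Consecutive blocks are separated by $p-2$ idle windows, so every block starts with $m=0$, by Lemma~\ref{lem:gate}(iv).

One gate can thus negate site $i$, or overwrite site $i+1$ with site $i$, or overwrite it with the disjunction of both. To delete an entry, copy the preceding entries one site to the right, starting with the nearest, and abandon the first site. To duplicate an entry, copy the following entries one site to the right, starting with the last, and then copy the entry itself. Together with Lemma~\ref{lem:gate}, this gives (a) and (b). In (c), the \textsc{guard} starts after all other blocks of its gate.

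For (d), insert a cell with a metered onramp before the next gate. Its demand is $1/2$ per slot in the window of the first free site at the end of the list, and zero otherwise. Its storage is at least $W/2$ and its rate bound is at least $1/2$. In earlier windows this cell just multiplies $v$ by $\varepsilon$. We multiply their thresholds by $\varepsilon$ too. The margin $\varepsilon^2$ from Lemma~\ref{lem:gate} becomes $\varepsilon^3$, so the values are preserved. The new window gets threshold $\varepsilon^2$. Releasing the cars on arrival gives $v\ge\varepsilon/2$, which is a $1$. Releasing them one window later gives $v\le\varepsilon^2$, which is a $0$. Neither choice congests the cell.
\end{proof}

\begin{theorem}\label{thm:hard}
Fix a demand function $d$ with a capacity drop and $\eta>0$. It is strongly NP-hard to approximate $\TTS^*$ within the factor $T^{1-\eta}$. This holds for freeways whose cells share the demand function $d$, the supply function and the split ratio, with external demands from a finite set that depends only on $d$. It also holds if the metered onramps have unlimited storage and no rate bounds.
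\end{theorem}
\begin{proof}
We reduce from satisfiability of a Boolean formula $F$.

\emph{Step 1: creating a defined value.} A meter can produce undefined entries, so these must be penalized. Append an entry $x$ by (d). Duplicate it to get $(x_1,x_2)$. Negate $x_1$ and duplicate the result, to get $(z,x_3,x_2)$. Replace the last two entries by $\neg(x_3\vee x_2)$ and apply a \textsc{guard} to this entry. Only $z$ remains.

If $x$ is defined, then $z=x_3=\neg x$ and $x_2=x$, so the guard reads $0$. Conversely, suppose that $z$ is undefined. Then $x_1$ is undefined as well. Property (b), applied to both duplications, gives $x_3=0$ and $x_2=0$, so the guard reads $1$. Thus the meter can give $z$ either value while the guard reads $0$, and under every control, $z$ is defined or the guard reads $1$. Repeat this step once for each variable of $F$.

\emph{Step 2: evaluating the formula.} Negation and disjunction give conjunction. With $c=a\wedge b$, the operations
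\[
(a,b)\to(a,a,b,b)\to(a,c,b)\to(a,c,c,b)\to(a\wedge\neg c,\ \neg c\wedge b)\to(a\oplus b)
\]
compute the exclusive or of adjacent entries. With $e=a\oplus b$, the operations
\[
(a,b)\to(a,a,b,b)\to(a,e,b)\to(a,e,e,b)\to(a\oplus e,\ e\oplus b)=(b,a)
\]
exchange them. We can therefore bring a copy of any entry to the end of the list, and compute $\neg F$ there with polynomially many operations. Apply a final \textsc{guard} to the result.

\emph{Step 3: the cost.} The number $n$ of cells is polynomial in the size of $F$. So is a slot $S$ by which all read windows have ended. Let $T\ge2(S+n+2)$.

If $F$ is satisfiable, the meters can produce a satisfying assignment such that all guards read $0$. Every cell then holds at most $2W+2$ cars and every onramp at most $W/2$. Hence $\TTS^*\le3(W+1)nT$.

If $F$ is unsatisfiable, consider any control. Either a guard of Step~1 reads $1$, or all variables are defined and the final guard reads $1$. By Lemma~\ref{lem:gate}(ii), some queue grows by at least $\varepsilon$ in every slot after $S$. Hence $\TTS^*\ge\varepsilon T^2/8$. This case uses neither the storage nor the rate bounds of the meters.

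The ratio of the two bounds is $\varepsilon T/(24(W+1)n)$. It exceeds $T^{1-\eta}$ for a value of $T$ that is polynomial in the size of $F$. All demands come from a fixed finite set, and the jam density is polynomial.
\end{proof}

In particular, unless $\mathrm P=\mathrm{NP}$, no relaxation of \eqref{eq:problem} that can be solved in polynomial time is exact, or even accurate within $T^{1-\eta}$, for all instances. This applies to arbitrarily small and arbitrarily gradual drops.

\section{Conclusions}\label{sec:conclusions}

For a single bottleneck, the non-monotonic ramp metering problem has a simple structure. The bottleneck flow is maximized by serving the onramps in the order in which they would overflow. Balancing relative queue lengths recovers this flow without prediction, at the price of a storage factor that no finite preview can lower. This supports the coordination principle of HERO, and it confirms the expectation of \cite{source} that coordination should address limited storage together with the capacity drop.

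For several bottlenecks, the efficient solution method and the tight bounds asked for in \cite{source} do not exist in general, unless $\mathrm P=\mathrm{NP}$. Guarantees for such freeways will have to use further properties of the demands, the geometry or the actuators.

Some cases remain open. For one bottleneck, we do not know the complexity of minimizing TTS exactly when offramps are present or rate bounds are active. We also do not know whether a fixed number of bottlenecks suffices for strong NP-hardness. Finally, our model has no separate hysteresis state as in \cite{cao}, and the two controllers have yet to be tested on measured traffic data.

\appendix

\section{Proof of Lemma~\ref{lem:queue}}\label{app:queue}

\begin{proof}
Put $x_k=\pi_k\rho_k$, $\psi_k=\pi_kf_k$ and $\psi_0=\pi_1w_0$. Then
\[
x_k(t+1)=x_k(t)+\psi_{k-1}(t)+\pi_kr_k(t)-\psi_k(t),
\]
and $\psi_k=\min\{\pi_kd_k(\rho_k),\pi_{k+1}s_{k+1}(\rho_{k+1})\}\le x_k$ for $1\le k<n$. Define $e_0=e_n=0$ and, for $1\le k<n$,
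\[
e_k(0)=0,\qquad e_k(t+1)=e_{k-1}(t)+x_k(t)-\psi_k(t)\ge0 .
\]
We claim that $e_k(t)>0$ implies $x_{k+1}(t)\ge G$. Assume this at time $t$ and let $e_k(t+1)>0$. There are two cases.
\begin{itemize}
\item[(i)] The flow $\psi_k(t)$ equals the supply term. Since $f_{k+1}\le d_{k+1}(\rho_{k+1})$, condition \eqref{eq:assb} gives $x_{k+1}(t+1)\ge G$.
\item[(ii)] The flow equals the demand term, so that $\psi_k(t)\ge\min\{x_k(t),G\}$ by \eqref{eq:assa}. Because $e_k(t+1)>0$, either $\psi_k(t)<x_k(t)$, or $e_{k-1}(t)>0$ and hence $x_k(t)\ge G$. In both cases $\psi_k(t)\ge G$, and so $x_{k+1}(t+1)\ge G$.
\end{itemize}
This proves the claim.

Now let $z_0=\psi_0$ and $z_k=x_k+e_{k-1}-e_k$. Substitution gives
\begin{align*}
z_k(t+1)&=z_{k-1}(t)+\pi_kr_k(t)\qquad(1\le k<n),\\
z_n(t+1)&=z_n(t)-f_n(t)+z_{n-1}(t)+r_n(t).
\end{align*}
By the claim, either $z_n=x_n$ or $z_n\ge x_n\ge G$. In both cases $f_n=d(x_n)=d(z_n)$. Therefore $y(\tau)=z_n(\tau+n+1)$ satisfies \eqref{eq:queue}.
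\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{app:three}

\begin{proof}
Scale an instance of \textsc{Partition} to positive numbers $\xi_1,\dots,\xi_\nu$ with sum $\delta$, and write $\xi(Z)=\sum_{i\in Z}\xi_i$. The question is whether $\xi(Z)=\delta/2$ for some set $Z$. Let $\varepsilon=\delta/4$, $\bar\beta_1=\varepsilon$ and $\bar\beta_2=1$. Onramps 1 and 2 are metered, with
\[
\bar r_1=1,\quad\bar q_1=\nu-\delta/2,\qquad\bar r_2=\varepsilon,\quad\bar q_2=\varepsilon(\nu+\delta/2).
\]
Cell 2 receives at most $2\varepsilon$ cars per slot and is never congested. Onramp 3 is unmetered and has demand $1-\varepsilon c(\tau)$, where $0\le c(\tau)\le2$.

Let $f(\tau)$ be the outflow of cell 1 in slot $\tau$, and let $\varepsilon\mu(\tau)$ be the release from onramp 2, so that $0\le\mu\le1$. Cell 3 stays uncongested exactly as long as
\begin{equation}\label{eq:guard}
f(\tau)+\mu(\tau)\le c(\tau).
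\end{equation}
After a violation, its queue exceeds $\delta$ and grows by at least $\delta/2$ in every later slot.

The demands have three phases. Phase I has $\nu+1$ slots with $w_0=c=1$, during which the two metered onramps receive $\bar q_1$ and $\bar q_2$ cars at constant rates. Phase II has, for each $i$, an \emph{item slot} with $w_0=c=D+\xi_i$, followed by a \emph{service slot} with $w_0=0$ and $c=2$. Phase III repeats Phase I. After it, $w_0=c=1$ until the end of the horizon. There are no other arrivals at the metered onramps.

Suppose that $\xi(Z)=\delta/2$. For $i\in Z$, release $1-\xi_i$ cars from onramp 1 in the item slot. Then $f=D$, which allows $\mu=\xi_i$, and the remaining queue of size $1$ leaves in the service slot. For $i\notin Z$, release one unit from onramp 1 in the service slot. Set $\mu=1$ in all service slots, and release nothing else. This respects \eqref{eq:guard} and empties both onramps by the end of Phase II, so they can store the arrivals of Phase III. Hence $\TTS^*=O(\nu T)$.

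Conversely, consider a control that satisfies \eqref{eq:guard} in all three phases and does not congest cell 1 in Phase III. In Phase III it has $f=1$ and cannot release any cars. Both onramps and the queue of cell 1 must therefore be empty at the end of Phase II.

In Phases I and II, $f$ is bounded by $D+\xi_i$ in item slot $i$ and by $1$ in the other slots. These bounds add up to the mainline demand plus $\nu$. The total of $f$ is the mainline demand plus $\nu-\delta/2$, so the total shortfall is $\delta/2$. A congested slot in Phase I would fall short by $\delta$. Hence $f=1$ and $\mu=0$ throughout Phase I.

Let $Z$ be the set of items in whose slot cell 1 is congested. These slots fall short by $\xi_i$ each, so $\xi(Z)\le\delta/2$. In the other item slots, $f=D+\xi_i$ and $\mu=0$. Since onramp 2 is emptied, $\nu+\delta/2\le\nu+\xi(Z)$. Thus $\xi(Z)=\delta/2$.

If there is no partition, every control therefore congests cell 3 during the three phases or cell 1 during Phase III. In either case a queue grows by at least $\delta/2$ per slot until the end of the horizon. The phases last $4\nu+2$ slots, so $\TTS^*=\Omega(T^2)$ once $T$ exceeds a constant multiple of $\nu$. The ratio between the two cases is $\Omega(T/\nu)$, which exceeds $T^{1-\eta}$ for a value of $T$ polynomial in $\nu$.
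\end{proof}

\end{document}
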